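# Homogeneous subvarieties in complex solvmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the subvarieties of all complex solvmanifolds with pseudoeffective canonical bundle. This class contains the complex nilmanifolds, the parallelizable solvmanifolds and the Oeljeklaus–Toma manifolds. After normalization and a finite étale cover, the algebraic reduction of any subvariety is a smooth morphism. Its fibres are aspherical and locally homogeneous, and its base has maximal Albanese dimension. In particular, subvarieties of algebraic dimension zero are homogeneous. We deduce a Bloch–Ochiai theorem and determine the algebraic reduction of the solvmanifold itself. The hypothesis on the canonical bundle cannot be dropped: we construct solvmanifolds which contain Hopf manifolds.

**Contents**

1. Introduction
2. Complex solvmanifolds
3. Examples of subvarieties in solvmanifolds
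4. Holomorphic maps to Siegel domains
5. The proof of the main result

## 1. Introduction

By Ueno's theorem [U, Theorem 10.9], a subvariety of a compact complex torus is a bundle of subtori over a projective variety of general type. Tori are the simplest members of a large class of mostly non-Kähler manifolds. A **complex solvmanifold** is a compact quotient $X=\Gamma\backslash G$, where $G$ is a simply connected solvable Lie group with a left-invariant complex structure and $\Gamma$ is a discrete subgroup. The Oeljeklaus–Toma (OT) manifolds [OT] are of this form [Kas].

Subvarieties of solvmanifolds have been studied one family at a time. Huckleberry and Winkelmann [HW] extended much of Ueno's theory to parallelizable manifolds. Fino, Grantcharov and Verbitsky [FGV] studied meromorphic functions on nilmanifolds. Abasheva and Verbitsky [AV] proved that the subvarieties of an abelian hypercomplex nilmanifold, with a general induced complex structure, are locally homogeneous. They also asked how far such results extend.

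OT-manifolds contain no curves [Ve], and those with one complex place contain no proper subvarieties of positive dimension [OV]. Ornea, Verbitsky and Vuletescu [OVV] proved that in any OT-manifold the subvarieties of smallest positive dimension are flat affine.

We treat all subvarieties of all solvmanifolds under a single hypothesis: the canonical bundle $K_X$ is **pseudoeffective**, that is, it has a singular Hermitian metric with semipositive curvature. This holds when $K_X$ is torsion, hence for parallelizable solvmanifolds and for nilmanifolds [BDV]. It also holds for OT-manifolds (Remark 2.1). In this generality, flatness is replaced by the following notion.

**Definition 1.1.** Let $Y\subset G$ be an irreducible component of the preimage of an irreducible subvariety $Z\subset X$, and let $\Lambda$ be its stabilizer in $\Gamma$. We call $Y$ and $Z$ **homogeneous** if:

1. $Y$ is a submanifold, biholomorphic to the product of a bounded homogeneous domain and some $\mathbb C^l$;
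2. $Y$ is an orbit of a connected solvable Lie group of biholomorphisms of $G$ which contains a finite index subgroup of $\Lambda$.

The normalization of such a $Z$ is the aspherical manifold $\Lambda\backslash Y$. It is immersed in $X$, and its fundamental group injects in $\Gamma$.

**Theorem 1.2.** *Let $X$ be a complex solvmanifold with $K_X$ pseudoeffective, and let $Z\subset X$ be an irreducible subvariety. Then the normalization of $Z$ has a finite étale cover $Z'$ whose algebraic reduction is a smooth morphism $\varphi:Z'\to B$ onto a normal Moishezon variety. Moreover:*

1. *every fibre of $\varphi$ is a finite étale cover of the normalization of a homogeneous subvariety of $X$;*
2. *the Albanese map of a resolution of $B$ is generically finite onto its image.*

Here "smooth" means that $\varphi$ is locally the projection from the product of a ball and an open subset of $B$. By [Kaw, Theorem 13], a resolution of $B$ has a finite étale cover birational to the product of an abelian variety and a variety of general type. Thus Theorem 1.2 is a Ueno theorem for solvmanifolds. In the following three corollaries, $X$ is as in Theorem 1.2.

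**Corollary 1.3.** *Every irreducible subvariety of $X$ of algebraic dimension zero is homogeneous. In particular, an irreducible subvariety of smallest positive dimension is a curve or is homogeneous.*

**Corollary 1.4.** *The algebraic reduction of a suitable finite étale cover of $X$ is a holomorphic submersion onto an abelian variety.*

**Corollary 1.5** (Bloch–Ochiai theorem). *If $Z$ is the Zariski closure of an entire curve in $X$, then $B$ is an abelian variety. In particular, the normalization of $Z$ is smooth and aspherical.*

Some hypothesis on $X$ is to be expected. Hasegawa [H] conjectured that $G$ is always Stein. This is true for nilpotent groups [HRSTW], but Kanda [Kan] found a solvable counterexample. We show that the subvarieties can also behave very differently.

**Theorem 1.6.** *There exist complex solvmanifolds containing, respectively:*

1. *a classical Hopf manifold of any given dimension;*
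2. *a Hopf surface of algebraic dimension zero;*
3. *a surface of algebraic dimension zero with cuspidal singularities along a curve.*

Section 2 realizes $G$ as a domain fibred over a Siegel domain, and Section 3 contains the examples. In Section 4 we determine the image of a subvariety in the Siegel domain. Theorem 1.2 and its corollaries are proved in Section 5.

## 2. Complex solvmanifolds

Fix a complex solvmanifold $X=\Gamma\backslash G$ of dimension $n$. The group $\Gamma$ is polycyclic and $G$ is unimodular. Elements of a Lie algebra are identified with the vector fields they generate. Recall that a connected subgroup of a simply connected solvable group is closed and simply connected. If both groups are complex, the quotient is biholomorphic to an affine space.

Let $G_{\mathbb C}$ be the simply connected group with Lie algebra $\mathfrak g_{\mathbb C}$, and $H$ the connected subgroup with Lie algebra $\mathfrak g^{0,1}$. Put $M=G_{\mathbb C}/H\cong\mathbb C^n$, with base point $o$. The orbit map $G\to M$ is a holomorphic covering of the open orbit $Go$.

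Choose a holomorphic volume form $\Theta$ on $M$ and a basis $\xi_1,\dots,\xi_{2n}$ of $\mathfrak g$. Put
$$P=c\,(\Theta\wedge\overline\Theta)(\xi_1,\dots,\xi_{2n}),$$
with the constant $c$ chosen so that $P(o)=1$. The real function $P$ is a finite sum of terms $f\bar g$ with $f,g$ holomorphic. It vanishes exactly at the points whose $G$-orbit is not open.

On $G$ the form $\Theta\wedge\overline\Theta/P$ is right-invariant, hence left-invariant. Therefore
$$\omega=-dd^c\log P$$
is left-invariant, and it is a curvature form of $K_X$.

**Remark 2.1.** The bundle $K_X$ is pseudoeffective if and only if $\omega\ge0$. Indeed, suppose that $\omega+dd^c\psi\geq 0$ as a current. Let $\eta$ be a left-invariant strongly positive $(n-1,n-1)$-form. The form $dd^c\eta$ is invariant, exact and of top degree, so it vanishes. Hence $\int_X\omega\wedge\eta\ge0$ for all such $\eta$, which means $\omega\geq 0$. The converse is clear.

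For an OT-manifold covered by $\mathbb H^s\times\mathbb C^t$ one has $\omega=-dd^c\sum_{i\le s}\log\operatorname{Im}z_i\ge0$.

We recall the structure theory of homogeneous Siegel domains [PS], [Vi], [Ky].

**Facts 2.2.** Let a connected solvable Lie group act transitively on a bounded domain $D$ by biholomorphisms. Then $D$ can be realized as a Siegel domain in $\mathbb C^m$ on which this group acts affinely. Let $R$ be the identity component of the real Zariski closure of its image in $\operatorname{Aff}(\mathbb C^m)$.

(a) The group $R$ preserves $D$ and acts properly on it. One has $R=R_s\ltimes R_c$, with $R_s$ the normal factor. Here $R_s$ is simply transitive, and $R_c$ is a compact torus fixing a point. The complexification of $[R,R]$ is transitive on $\mathbb C^m$.

(b) There are a basis $\alpha_1,\dots,\alpha_r$ of $\operatorname{Hom}(R,\mathbb R)$ and positive plurisuperharmonic functions $P_k$ on $D$ with $P_k\circ g=e^{\alpha_k(g)}P_k$. In suitable affine coordinates $R$ is triangular. The moduli of its diagonal entries have the form $e^{\alpha_k/2}$ or $e^{(\alpha_k+\alpha_l)/2}$, and each $e^{\alpha_k}$ occurs. The group $R_s$ consists of the elements with positive diagonal entries.

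(c) If a connected subgroup of $R_s$, with Lie algebra $\mathfrak l$, has a complex orbit $W$, then $W$ is a bounded homogeneous domain and $[\mathfrak l,\mathfrak l]$ spans $TW$ over $\mathbb C$.

We indicate how these statements follow from the standard theory. The group $\operatorname{Aut}(D)^0$ is the identity component of a real algebraic group. The closure of our solvable subgroup is therefore a split solvable group extended by a compact torus. The torus has a fixed point, so the split part is transitive and its Lie algebra is a normal $j$-algebra. The torus acts by automorphisms of this algebra, hence linearly in the associated Siegel realization. The diagonal entries are read from the root decomposition.

In Vinberg's notation, $P_k(z,u)=t_{kk}^2$, where $\operatorname{Im}z-F(u,u)=tt^*$ with $t$ triangular. The plurisuperharmonic function $(\operatorname{Im}z-F(u,u))_{kk}$ touches $P_k$ from above at the base point. By homogeneity, $P_k$ is plurisuperharmonic.

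Finally, the algebra $\mathfrak l$ in (c) is again a normal $j$-algebra. Thus $\mathfrak l=\mathfrak a\oplus[\mathfrak l,\mathfrak l]$ with $j\mathfrak a\subset[\mathfrak l,\mathfrak l]$.

**Lemma 2.3.** *Let a Lie algebra act on a connected complex manifold by holomorphic vector fields which span the tangent bundle over $\mathbb C$. Let $Q$ be a real-valued real-analytic function with invariant zero set. If $Q>0$ and $\log Q$ is pluriharmonic on some nonempty open set, then $Q$ has no zeros.*

**Proof.** The identity $Q\,\partial\bar\partial Q=\partial Q\wedge\bar\partial Q$ holds everywhere by analytic continuation. It implies that the polarization $Q(x,\bar y)$ is locally a product $a(x)b(\bar y)$. So the zero set is a proper complex analytic subset. It is invariant under the complex span of the vector fields, and therefore empty. ∎

**Proposition 2.4.** *Assume that $K_X$ is pseudoeffective. Then there are a Siegel domain $D\subset\mathbb C^m$, a homomorphism $\rho:G\to R$ as in Facts 2.2, and a $G_{\mathbb C}$-equivariant holomorphic map $p:M\to\mathbb C^m$, such that the orbit map identifies $G$ with $p^{-1}(D)$.*

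**Proof.** The kernel of the closed form $\omega\ge0$ is a subalgebra $\mathfrak k\subset\mathfrak g$ stable under the complex structure. Let $K$ be the corresponding subgroup, and let $M_K\cong\mathbb C^k$ be the space constructed from $K$ as $M$ was from $G$.

The pullback of $\log P$ under $M_K\to M$ is pluriharmonic near the base point. By Lemma 2.3 the pullback of $P$ has no zeros. So $M_K\to M$ lands in $Go$ and lifts to $G$. The lift pulls $\omega$ back to zero. Since $\omega\ge0$, its image is contained in the leaf $K$, and it contains $K$ by uniqueness of lifts. Hence bounded holomorphic functions on $K$ are constant.

Along $K$, the normal bundle of the foliation $\ker\omega$ is trivialized by the projection $G\to G/K$. By integrability, its $(0,1)$-part is a holomorphic subbundle of the complexification of this trivial bundle. We obtain a holomorphic map from $K$ to the space of $\omega$-compatible complex structures on $\mathfrak g/\mathfrak k$. That space is a bounded domain, so the map is constant. Thus the complex structure descends to $D=G/K$, and $\omega$ descends to an invariant Kähler form $\omega_D$.

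By [DN], a homogeneous Kähler manifold fibres holomorphically over a bounded homogeneous domain. The fibre, with the induced metric, is the product of a flat and a compact homogeneous Kähler manifold. The compact factor is trivial here, since $D$ is contractible.

If the flat factor were nontrivial, there would be a holomorphic disc in $G$ on which $\omega=dd^c|z|^2$. On this disc $P=e^{-|z|^2}|h|^2$, with $h$ holomorphic and nowhere zero. Polarizing, we would write $e^{-z\bar w}$ as a finite sum $\sum a_i(z)b_i(\bar w)$. This is impossible, because the functions $e^{-z\bar w}$ for distinct $w$ are linearly independent. So $D$ is a bounded homogeneous domain.

Realize $D$ as in Facts 2.2. The affine action $\rho$ extends to $G_{\mathbb C}$. Since $G\to D$ is holomorphic, $H$ fixes the base point of $D$, and this defines $p$. By Facts 2.2(a), $p$ is a fibre bundle over all of $\mathbb C^m$. Its fibres are contractible, and so is $p^{-1}(D)$.

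Write $\omega_D=dd^c\psi$. Lemma 2.3, applied to $Pe^{\psi\circ p}$, shows that $P$ has no zeros on $p^{-1}(D)$. So $p^{-1}(D)=Go$, and the covering $G\to Go$ is an isomorphism. ∎

For the rest of this section, and in Sections 4 and 5, we assume that $K_X$ is pseudoeffective. We identify $G$ with $p^{-1}(D)$.

We now pass to an algebraic hull, following Mostow and Auslander. Bold letters denote algebraic groups. We shall repeatedly use two facts about connected complex Lie subgroups of linear algebraic groups.

- Such a subgroup contains the commutator subgroup of its Zariski closure [Bo, §7].
- If it is Zariski dense in a vector group, then it is the whole group.

Take the direct sum of a locally faithful real representation of $G$, the representation $\rho$, and a faithful unipotent representation of $V=G/[G,G]$. Let $\mathbf A$ be the Zariski closure of $G_{\mathbb C}$ in its complexification. It is a connected solvable group defined over $\mathbb R$. It comes with algebraic homomorphisms $\rho:\mathbf A\to\operatorname{Aff}(\mathbb C^m)$ and $\nu:\mathbf A\to V\otimes\mathbb C$, and $\rho(\mathbf A(\mathbb R)^0)\subset R$.

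The kernel of $\nu$ on $G_{\mathbb C}$ is $[G_{\mathbb C},G_{\mathbb C}]$, which maps isomorphically onto the unipotent group $\mathbf N=[\mathbf A,\mathbf A]$. Hence $G_{\mathbb C}$ embeds in $\mathbf A$ and meets every torus trivially. By the two facts above, $\mathbf A=G_{\mathbb C}\rtimes\mathbf T$ for every maximal torus $\mathbf T$. In the same way, the Zariski closure of $H$ is $\mathbf H=H\mathbf T_H$ for a torus $\mathbf T_H$.

It follows that $M$ is a closed complex submanifold of $\widehat M=\mathbf A/\mathbf H$. This variety is affine, as is every homogeneous space of a solvable linear algebraic group. The map $p$ extends to an equivariant morphism $\widehat M\to\mathbb C^m$. An element of $\operatorname{Lie}\mathbf A$ is tangent to $M$ at one point if and only if it lies in the ideal $\mathfrak g_{\mathbb C}\oplus\operatorname{Lie}\mathbf T_H$. It is then tangent to $M$ everywhere.

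A homomorphism $\chi:G\to\mathbb R$ will be regarded both as a function on the manifold $G$ and as a linear form on $V$. Put $\beta_k=\alpha_k\circ\rho|_G$.

**Lemma 2.5.** *Let $\xi\in\operatorname{Lie}\mathbf A(\mathbb R)$ be nilpotent and tangent to $M$, with $\beta_k(\nu\xi)=0$ for all $k$. Then for every homomorphism $\chi:G\to\mathbb R$, every $y\in G$ and every $t\in\mathbb R$,*
$$\chi(\exp(t\xi)y)=\chi(y)+t\,\chi(\nu\xi).$$

**Proof.** The flow of $\xi$ preserves $M$ and $D$, hence $G$. Write $\xi=\eta-\tau$, with $\eta\in\mathfrak g$ and $\tau$ in the Lie algebra of a real maximal torus. Then $\nu\eta=\nu\xi$, and $\tau$ is tangent to $M$. The derivative of $\chi$ along $\eta$ is the constant $\chi(\nu\xi)$.

The derivative of $\chi$ along $\tau$ is also constant, because $\operatorname{Ad}(g)\tau-\tau\in[\mathfrak g,\mathfrak g]$ for $g\in G$. So it suffices to find a zero of $\tau$ in $G$.

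Since $\rho\xi$ is nilpotent, $\alpha_k(\rho\tau)=\alpha_k(\rho\eta)=0$ for all $k$. Thus $\rho\tau$ is semisimple with imaginary eigenvalues. It generates a relatively compact subgroup of $R$, which fixes a point $d\in D$.

As $\nu\tau=0$, we have $\tau\in\operatorname{Lie}(\mathbf N\mathbf T_H)$. So the Zariski closure $\mathbf T'$ of $\exp(\mathbb C\tau)$ is a torus which preserves $\mathbf No\subset M$ and fixes $d$. The fibre of $\mathbf No\to\mathbb C^m$ over $d$ is nonempty by Facts 2.2(a). It is homogeneous under the unipotent group $\mathbf N_d$, which $\mathbf T'$ normalizes.

The stabilizer in $\mathbf N_d\mathbf T'$ of a point of this fibre surjects onto $\mathbf T'$, so it contains a conjugate of $\mathbf T'$. Hence $\mathbf T'$ has a fixed point in the fibre, and the fibre lies in $G$. ∎

## 3. Examples of subvarieties in solvmanifolds

**Example 3.1.** Let $G=\mathbb C\ltimes\mathbb C^2$ act simply transitively on $\mathbb C^3$ by
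$$(z,w_1,w_2)\mapsto(z+a,\ e^aw_1+b_1,\ e^{-a}w_2+b_2).$$
Its quotients by lattices of the form $\Gamma_0\ltimes\Gamma_1$ are Nakamura manifolds. The curve $\{w_1=e^z,\ w_2=0\}$ covers an elliptic curve in the quotient. It is homogeneous, but in these affine coordinates it is neither flat nor algebraic.

The next construction uses units of a number field, in the spirit of [OT] and [MO].

**Proof of Theorem 1.6.** Let $\mathcal O$ be the ring of integers of $\mathbb Q(\sqrt[3]2)$, with its real embedding and one chosen complex embedding. Fix a unit $u$ with real value $\lambda>1$, and put
$$g=\begin{pmatrix}0&-1\\1&u^{-1}\end{pmatrix}\in \mathrm{SL}_2(\mathcal O).$$
At the real place $g$ is conjugate to a rotation by an angle $\theta$ with $2\cos\theta=\lambda^{-1}$. This number has non-real conjugates, so $\theta/\pi$ is irrational. At the complex place $g$ is diagonalizable.

For a ring $A$, let $N(A)=A^{2m}\times A$ be the Heisenberg group with law
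$$(v,c)(v',c')=(v+v',\ c+c'+\Omega(v,v')),$$
where $\Omega$ is the standard symplectic form. Then $N(\mathcal O)$ is a cocompact lattice in $N(\mathbb R)\times N(\mathbb C)$. Given integers $j_1,\dots,j_m$, consider its automorphism
$$\Phi(v,c)=\big(u\operatorname{diag}(g^{j_1},\dots,g^{j_m})\,v,\ u^2c\big).$$

Identify $\mathbb R^{2m}$ with $\mathbb C^m$ so that $\Omega(v,v')=2\operatorname{Im}\langle v',v\rangle$ and $g$ acts on each factor by $e^{i\theta}$. Then $\Phi$ is the time-one map of a one-parameter group $\Phi_t$ of automorphisms. On $N(\mathbb C)$ these are holomorphic. On $N(\mathbb R)$ they are given by $v_k\mapsto\lambda^te^{itj_k\theta}v_k$ and $c\mapsto\lambda^{2t}c$. Put
$$G=\mathbb R\ltimes(N(\mathbb R)\times N(\mathbb C)),\qquad\Gamma=\mathbb Z\ltimes N(\mathcal O).$$

Consider the exterior of a Siegel domain,
$$E=\{(z_0,z)\in\mathbb C\times\mathbb C^m:\ \operatorname{Im}z_0+|z|^2>0\}.$$
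Let $N(\mathbb R)$ act on $E$ by
$$(z_0,z)\mapsto(z_0+c-2i\langle z,v\rangle-i|v|^2,\ z+v),$$
and let $\Phi_t$ act on $(z_0,z)$ as it does on $(c,v)$. Let $N(\mathbb C)$ act on itself by left translations. Then $G$ acts holomorphically and simply transitively on $E\times N(\mathbb C)$. So $X=\Gamma\backslash G$ is a complex solvmanifold.

The closed submanifold $Y=\{z_0=0\}\times\{1\}$ is $\mathbb C^m\setminus\{0\}$. If $\gamma\in\Gamma$ and $\gamma Y$ meets $Y$, then the $N(\mathbb C)$-component of $\gamma$ is trivial, so $\gamma\in\mathbb Z$. Hence $X$ contains the Hopf manifold with eigenvalues $\lambda e^{ij_1\theta},\dots,\lambda e^{ij_m\theta}$.

Taking all $j_k=0$ gives (1). For $(j_1,j_2)=(0,1)$ the eigenvalues are multiplicatively independent, which gives (2).

For $(j_1,j_2,j_3)=(0,2,3)$, the cone $z_2^3=z_1z_3^2$ is invariant. The map $(a,b)\mapsto(a^3,ab^2,b^3)$ shows that its quotient is dominated by the Hopf surface with the multiplicatively independent eigenvalues $\lambda^{1/3}$ and $\lambda^{1/3}e^{i\theta}$. This gives (3). ∎

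The algebraic reduction in (1) maps onto a projective space. Thus both assertions of Theorem 1.2 fail without the hypothesis on $K_X$.

## 4. Holomorphic maps to Siegel domains

**Definition 4.1.** A triple $(Y,\Lambda,S)$ is **admissible** if:

- $Y\subset G$ is an irreducible closed analytic subset;
- $\Lambda\subset\Gamma$ is a subgroup which preserves $Y$, with compact quotient;
- $S\subset\mathbf A$ is a connected complex Lie subgroup which contains $\Lambda$, and whose Lie algebra $\mathfrak s$ is tangent to $Y$.

We write $\mathbf L\subset\mathbf S$ for the Zariski closures of $\Lambda$ and $S$. Passing to a finite index subgroup of $\Lambda$, we assume that $\mathbf L$ is connected and that $\Lambda\subset L:=\mathbf L(\mathbb R)^0$.

By the maximum principle, $\Lambda$-invariant plurisubharmonic functions on $Y$ are constant. Since $S$ preserves $M$ and $Y$ is closed in $G=M\cap p^{-1}(D)$, we also have the following property.

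$(\ast)$ *If $y\in Y$, if $s_t$ is a path in $S$ starting at $1$, and if $p(s_ty)\in D$ for all $t$, then $s_ty\in Y$ for all $t$.*

A **semi-invariant** is a nonzero regular function which is an eigenvector of the group under consideration. By the Lie–Kolchin theorem, every nonzero invariant ideal contains one. In particular, a rational eigenvector on an affine variety is a quotient of two semi-invariants.

**Lemma 4.2.** *Let $L_1\subset R_s$ be a connected subgroup, and $W\subset D$ a connected closed $L_1$-invariant complex submanifold with compact quotient. Then $L_1$ is transitive on $W$.*

**Proof.** We use induction on $\dim W$. Let $z$ be the first of the triangular coordinates which is not constant on $W$. On $W$ we have
$$z\circ g=e^{\mu(g)}z+b(g),\qquad g\in L_1.$$
By Facts 2.2(b) there is a positive plurisuperharmonic function $Q$ with $Q\circ g=e^{\mu(g)}Q$, namely $\sqrt{P_k}$ or $\sqrt{P_kP_l}$.

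We claim that $L_1$ is transitive on $z(W)$, and that $z(W)$ is $\mathbb C$ or a half-plane. Let $T\subset\mathbb C$ be the real subspace of translations in the image of $L_1$. If $T=\mathbb C$, the claim is clear. Otherwise we may assume that $T\subset\mathbb R$.

If $\mu=0$ on $L_1$, then $\operatorname{Im}z$ is invariant, hence constant, which is impossible. So after translating $z$, the image of $L_1$ is generated by $T$ and the positive dilations. The function $\operatorname{Im}z/Q$ is invariant. After changing the sign of $z$ if necessary, it has a maximum $c>0$.

The plurisubharmonic function $\operatorname{Im}z-cQ$ attains its maximum $0$, so it vanishes identically. Thus $\operatorname{Im}z>0$ on $W$. If $T=0$, then $\arg z$ is an invariant pluriharmonic function, which is again impossible. So $T=\mathbb R$, and the claim follows.

Since $z(W)$ is simply connected, a fibre of $z|_W$ is a connected submanifold and its stabilizer in $L_1$ is connected. This stabilizer acts cocompactly on the fibre, and we conclude by induction. ∎

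**Proposition 4.3.** *Let $(Y,\Lambda,S)$ be admissible, and let $\overline W$ be the Zariski closure of $W=p(Y)$ in $\mathbb C^m$. Then $\overline W$ is an orbit of the unipotent group $[\mathbf L,\mathbf L]$. The set $W$ is a connected component of $\overline W\cap D$. It is a bounded homogeneous domain, and $L$ is transitive on it.*

**Proof.** Let $f$ be a semi-invariant of $\mathbf L$ on $\overline W$, with character $\delta$. It is the restriction of a polynomial. By Facts 2.2(b), $\log|\delta|=\sum c_k\beta_k$ on $\Lambda$, with all $c_k\ge0$. The function
$$\log|f|-\sum c_k\log P_k,$$
pulled back to $Y$, is plurisubharmonic and $\Lambda$-invariant, hence constant.

So $f$ has no zeros on $W$, and $\log P_k$ is pluriharmonic on $Y$ whenever $c_k>0$. A plurisuperharmonic function with pluriharmonic logarithm is constant. Therefore $f$ is constant.

It follows that $\overline W$ has no proper nonempty invariant closed subset. So it is a single orbit of $\mathbf L$. It is also $\mathbf S$-invariant, because $\mathfrak s$ is tangent to $Y$.

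For $w\in W$, the commutative group $\mathbf S/\mathbf S_w[\mathbf S,\mathbf S]$ has no nontrivial characters, since these would give nonconstant semi-invariants. So it is a vector group, and $S$ surjects onto it. As $S\supset[\mathbf S,\mathbf S]$, the group $S$ is transitive on $\overline W$.

Lifting paths from $\overline W$ to $S$ and using $(\ast)$, we see that $W$ is a whole component of $\overline W\cap D$. It is therefore a closed $L$-invariant submanifold of $D$, and $L$ acts cocompactly on it.

The group $L_1=\rho(L)\cap R_s$ is connected, normal and cocompact in $\rho(L)$. By Lemma 4.2 it is transitive on $W$. By Facts 2.2(c), $W$ is a bounded homogeneous domain and $[\mathbf L,\mathbf L]$ has an open orbit in $\overline W$. Orbits of unipotent groups in affine varieties are closed, so this orbit is all of $\overline W$. ∎

## 5. The proof of the main result

We begin by producing symmetries. The argument adapts Gromov's Frobenius theorem [Gr] to subvarieties, following Dumitrescu's use of it for manifolds of small algebraic dimension [Du].

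**Lemma 5.1.** *Let $Y\subset G$ be an irreducible closed analytic subset preserved by $\Lambda\subset\Gamma$, and $\varphi:Y\dashrightarrow\mathbb P^N$ a $\Lambda$-invariant meromorphic map. Let $\mathbf S\subset\mathbf A$ be a connected algebraic subgroup containing $\Lambda$. Denote by $\mathfrak s\subset\operatorname{Lie}\mathbf S$ the algebra of vector fields which are tangent to $Y$ and annihilate $\varphi$.*

*Assume that all meromorphic functions on $Y$ invariant under both $\Lambda$ and $\mathfrak s$ are constant along the fibres of $\varphi$. Then $\mathfrak s$ spans $\ker d\varphi$ at a general point.*

**Proof.** The group $\mathbf S$ acts algebraically on the variety of $j$-jets of submanifolds of dimension $\dim Y$ in $\widehat M\times\mathbb P^N$. The graph of $\varphi$ defines a $\Lambda$-equivariant meromorphic map $\sigma_j$ from $Y$ to this variety.

By Rosenlicht's theorem [R], the general orbits in the Zariski closure of $\mathbf S\sigma_j(Y)$ are separated by invariant rational functions. Their pullbacks to $Y$ are invariant under $\Lambda$ and $\mathfrak s$, so they are constant along the fibres of $\varphi$.

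Choose $y\in Y$ general for all $j$ simultaneously, and let $v\in\ker d\varphi_y$. Then $d\sigma_j(v)$ is tangent to the orbit of $\sigma_j(y)$. This means that some $\xi\in\operatorname{Lie}\mathbf S$ satisfies $\xi(y)=v$, and that the component of $\xi$ normal to the graph has zero $j$-jet at $y$.

Such elements $\xi$ form nonempty affine subspaces which decrease with $j$. So there is one which works for all $j$. It is tangent to the graph near $y$, hence everywhere. ∎

The core of the proof is the following statement.

**Theorem 5.2.** *Let $(Y,\Lambda,S)$ be admissible, and $x\in Y$. Then $Y$ is homogeneous. The set $Sx\cap G$ has finitely many connected components, and $Y$ is one of them.*

**Proof.** Let $\overline Y$ be the Zariski closure of $Y$ in $\widehat M$, and $Y^\nu$ the normalization of $Y$. Let $\mathfrak s'\supset\mathfrak s$ be the algebra of all elements of $\operatorname{Lie}\mathbf S$ tangent to $Y$, and $S'$ the corresponding group. Since $\mathfrak s'$ contains the commutator algebra, it is an ideal of $\operatorname{Lie}\mathbf S$.

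In Steps 1–4 we assume that $\mathfrak s'$ spans $T_xY$ at some smooth point $x$. Step 5 shows that this always holds.

The orbit $O=\mathbf Sx$ is then open in $\overline Y$. The $S'$-orbits form an $\mathbf S$-invariant foliation of $O$, and $Y\cap O$ is a connected open subset of one leaf. The stabilizer $\mathbf S_x$ preserves the leaf through $x$, so $\operatorname{Lie}\mathbf S_x\subset\mathfrak s'$.

*Step 1. Additive coordinates.* Let $\mathbf U$ be the unipotent radical of $\mathbf S$, and $\mathbf U_0$ its subgroup with Lie algebra $\operatorname{Lie}\mathbf U\cap\mathfrak s'$. It contains $[\mathbf S,\mathbf S]$ and the unipotent elements of $\mathbf S_x$. Hence
$$\mathbf S/\mathbf U_0\mathbf S_x=\mathbb C^a\times(\mathbb C^*)^b,\qquad\mathbb C^a=\mathbf U/\mathbf U_0.$$
Write $(\zeta,\theta)$ for the projections of both $\mathbf S$ and $O$ to this group. Their components define meromorphic functions on $Y^\nu$.

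The form $(d\zeta,d\theta/\theta)$ on $Y^\nu$ takes values in the image of $\mathfrak s'$. This image meets $\mathbb C^a\oplus0$ trivially, by the definition of $\mathbf U_0$ and because $\operatorname{Lie}\mathbf S_x\subset\mathfrak s'$. So $d\zeta$ is a linear function of $d\theta/\theta$, and it has at most simple poles.

Therefore $\zeta$ is holomorphic on $Y^\nu$. It satisfies $\zeta\circ\gamma=\zeta+\zeta(\gamma)$ for $\gamma\in\Lambda$.

*Step 2. Semi-invariants are exponentials.* Let $f$ be a semi-invariant of $\mathbf S$ on $\overline Y$, with character $\delta$. Note that $f(x)\neq0$. We claim that for some linear form $\ell$ on $\mathbb C^a$,
$$f=f(x)\,e^{\ell(\zeta)}\quad\text{on }Y^\nu.\tag{5.1}$$

Extend $\delta$ to a character of $\mathbf A$, and let $\chi=\log|\delta|:G\to\mathbb R$. By cocompactness, $|f|\le Ce^\chi$ on $Y$.

Let $\mathfrak u_L$ be the Lie algebra of the unipotent radical of $L$. Suppose that $\xi\in\mathfrak u_L$ satisfies $\zeta(\xi)=0$ and $\beta_k(\nu\xi)=0$ for all $k$. Then $\xi\in\mathfrak s'$, and $\exp(t\xi)x\in Y$ for all real $t$ by $(\ast)$. The function $f$ is constant along this curve, since $\xi$ is nilpotent. Lemma 2.5 gives
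$$|f(x)|\le Ce^{\chi(x)+t\chi(\nu\xi)}\quad\text{for all }t\in\mathbb R.$$
Hence $\chi(\nu\xi)=0$.

It follows that on $\mathfrak u_L$ we have
$$\chi\circ\nu=\operatorname{Re}(\ell\circ\zeta)+\sum c_k\,\beta_k\circ\nu$$
for some complex linear form $\ell$ and real numbers $c_k$. The homomorphisms $\nu$ and $\zeta$ depend only on the unipotent part of an element. So the same relation holds on $\Lambda$.

Put $F=fe^{-\ell(\zeta)}$. The function $|F|\prod (P_k\circ p)^{-c_k}$ is $\Lambda$-invariant, hence bounded. Thus $F$ is bounded on each fibre of $p$.

Let $\mathfrak s'_w\subset\mathfrak s'$ be the stabilizer of $w=p(x)$. For $\xi\in\mathfrak s'_w$, the entire curve $\exp(t\xi)x$ lies in $Y\cap p^{-1}(w)$, by $(\ast)$. Along it $F=F(x)e^{t\kappa(\xi)}$, where $\kappa=d\delta-\ell\circ d\zeta$. So $\kappa$ vanishes on $\mathfrak s'_w$.

The form $\kappa$ also vanishes on commutators, and Proposition 4.3 gives $\mathfrak s'=\mathfrak s'_w+[\mathfrak s',\mathfrak s']$. Hence $\kappa=0$ on $\mathfrak s'$, and $F$ is constant. This proves (5.1).

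*Step 3. The shape of $Y$.* If $\overline Y\setminus O$ is nonempty, its ideal contains a semi-invariant. By (5.1), this function has no zeros on $Y$. So $Y\subset O$, and $Y$ is an open subset of $S'x$. Consider the equivariant map
$$(v,\vartheta):O\longrightarrow\mathbf S/\mathbf S_x[\mathbf S,\mathbf S]=\mathbb C^{a'}\times(\mathbb C^*)^{b'}.$$
Its fibres are orbits of $[\mathbf S,\mathbf S]$, hence affine spaces.

Each $\vartheta_j$ is a quotient of semi-invariants, and $\zeta$ is a linear function of $v$. By (5.1), the image of $S'$ lies in a subgroup of the form $\{\vartheta_j=e^{\ell_j(v)}\}$, with $\ell_j$ linear. The smaller group $S$ is Zariski dense in $\mathbf S$, so it surjects onto $\mathbb C^{a'}$. Since it contains $[\mathbf S,\mathbf S]$, we obtain
$$Sx=S'x=\{y\in O:\ \vartheta_j(y)=e^{\ell_j(v(y))}\ \text{ for all } j\}.\tag{5.2}$$
In particular, $Sx$ is contractible.

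The map $p:Sx\to\overline W$ is a homogeneous holomorphic bundle over a contractible base. Its fibre is a contractible homogeneous space of a complex solvable group, so it is biholomorphic to some $\mathbb C^l$. By $(\ast)$ and Proposition 4.3,
$$Y=Sx\cap p^{-1}(W).$$
Since $W$ is Stein and contractible, Grauert's Oka principle gives $Y\cong W\times\mathbb C^l$. The components of $Sx\cap G$ correspond to those of the semialgebraic set $\overline W\cap D$, so they are finite in number.

*Step 4. A transitive real group.* Now let $x$ be any point of $Y$, and put $w=p(x)$. Consider the equivariant map
$$\pi:O\to\rho(\mathbf S)/\rho(\mathbf S_x),$$
whose target is affine. Write $Y=\Lambda Y_0$ with $Y_0$ compact. If $y\in Y_0$ and $p(\gamma y)=w$, then $\rho(\gamma)$ lies in a fixed compact set, because $R$ acts properly on $D$.

So $\pi$ is bounded on $Y\cap p^{-1}(w)\cong\mathbb C^l$, and hence constant there. This means that $\rho(\mathfrak s'_w)\subset\rho(\operatorname{Lie}\mathbf S_x)$.

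There are two consequences. First, $\mathfrak s'\cap\ker\rho$ spans the tangent space of the fibre at $x$. Second,
$$\rho(\mathfrak s')=\rho(\operatorname{Lie}\mathbf S_x)+\rho([\mathfrak s',\mathfrak s'])$$
is an algebraic Lie algebra. It therefore equals $\rho(\operatorname{Lie}\mathbf S)$, which contains $\rho(\operatorname{Lie}L)$.

Let $G_Y$ be the connected real group with Lie algebra $\mathfrak s'\cap\rho^{-1}\rho(\operatorname{Lie}L)$. It preserves $M$ and $D$, hence $G$ and $Y$. It is transitive on $Y$, because $L$ is transitive on $W$.

Thus $\Lambda\subset G_YI$, where $I=\mathbf S_x\cap\rho^{-1}\rho(L)$. The semialgebraic group $I$ has finitely many components, and $I^0\subset G_Y$. So $\Lambda\cap G_Y$ has finite index in $\Lambda$, and $Y$ is homogeneous.

*Step 5. The algebra $\mathfrak s'$ is generically transitive.* We argue by induction on $\dim Y$, the case of a point being trivial. Suppose that $\mathfrak s'$ is not generically transitive. Lemma 5.1, applied to a constant map, gives a nonconstant meromorphic function $h$ on $Y^\nu$ invariant under $\Lambda$ and $\mathfrak s'$.

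Put $e=\dim Y-1$. The components of the level divisors of $h$ are $\mathfrak s$-invariant, and their stabilizers in $\Lambda$ act cocompactly on them. By induction, their images in $G$ are homogeneous and are open in $S$-orbits.

So $\mathfrak s$ has rank $e$ at every point and defines a foliation of $Y^\nu$, whose leaves are these components. The indeterminacy locus of $h$ is invariant and has dimension less than $e$, so it is empty.

Fix a leaf $Y_1$. The group $\Lambda\subset S$ permutes the finitely many components of the intersection of an $S$-orbit with $G$. After passing to a finite index subgroup, we may therefore assume that $\Lambda$ preserves $Y_1$. The Stein factorization of $h$ maps $Z_1=\Lambda\backslash Y^\nu$ onto a curve, and each fibre is a single leaf.

One of these fibres is the closed oriented aspherical manifold $F_1=\Lambda\backslash Y_1$. The covering $Y^\nu\to Z_1$ is classified by a map $Z_1\to F_1$ whose restriction to $F_1$ is homotopic to the identity. Hence $[F_1]\ne0$ in $H_{2e}(Z_1,\mathbb R)$.

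A semi-invariant of $\mathbf S$ on $\overline Y$ defines a section of a flat line bundle on $Z_1$, so its divisor is zero in real homology. But this divisor is an effective combination of fibres, and the class of each fibre is a positive multiple of $[F_1]$. Therefore semi-invariants have no zeros on $Y$.

Consequently every $\mathbf S$-invariant rational function on $\overline Y$ is holomorphic on $Y$, hence constant. By Rosenlicht's theorem $\mathbf S$ has an open orbit $O\subset\overline Y$. As in Step 3, $Y\subset O$.

Apply (5.2) to the image of $Y_1$ and a point $x$ in it. The functions $\vartheta_je^{-\ell_j(v)}$ are holomorphic on $O$ and $S$-invariant. In particular they are $\Lambda$-invariant, so they are constant on $Y$. Thus $Y\subset Sx$, which has dimension $e<\dim Y$. This is a contradiction. ∎

**Proof of Theorem 1.2.** Let $Y\subset G$ be an irreducible component of the preimage of $Z$, with stabilizer $\Lambda$. The normalization of $Z$ is $Z^\nu=\Lambda\backslash Y^\nu$. Let $\varphi$ be an algebraic reduction of $Z^\nu$, and let $e$ be the dimension of its general fibre.

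Let $\mathfrak s\subset\operatorname{Lie}\mathbf A$ be the algebra of vector fields tangent to $Y$ and annihilating $\varphi$, and let $S$ be the corresponding group. By Lemma 5.1, $\mathfrak s$ is generically transitive on the general fibre.

Denote by $\Lambda_0\subset\Lambda$ the image of the fundamental group of a general fibre of a smooth holomorphic model of $\varphi$. It is a normal subgroup. It is also the stabilizer of each irreducible component of the preimage in $Y^\nu$ of a general fibre.

*Step 1. A finite index subgroup of $\Lambda_0$ lies in $S$.* Take a general point $x\in Y$. Let $\mathbf I\subset\mathbf A$ be the group of elements which fix $x$ and preserve the germ of the graph of $\varphi$ at $x$. It is algebraic, being an intersection of stabilizers of jets. It normalizes $S$, and its identity component lies in $S$.

For $\gamma\in\Lambda_0$, the points $x$ and $\gamma x$ are joined by a chain of local flows of $\mathfrak s$ inside $Y$. So there is $s\in S$ with $s^{-1}\gamma\in\mathbf I$. Thus $\Lambda_0\subset S\mathbf I$, and $S$ has finite index in $S\mathbf I$.

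Theorem 5.2 now gives the following.

$(\ast\ast)$ *Every compact irreducible $\mathfrak s$-invariant subvariety of $\Lambda_0\backslash Y^\nu$ is a single leaf of $\mathfrak s$. Each component of its preimage in $Y^\nu$ maps isomorphically onto a homogeneous submanifold of $G$.*

*Step 2. The map $\varphi$ is holomorphic.* Let $B$ be the normalization of the closure of the family of general fibres in the Barlet space of $Z^\nu$. It is a compact Moishezon variety. The cycles it parametrizes cover $Z^\nu$, are $\mathfrak s$-invariant, and have connected supports and bounded volume.

A general fibre lifts to a compact connected cycle of the same volume in $\Lambda_0\backslash Y^\nu$. By Lelong's lower bound for volumes, these lifts have bounded diameter. Bishop's compactness theorem then shows that every cycle of the family is the image of a compact invariant cycle in $\Lambda_0\backslash Y^\nu$.

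By $(\ast\ast)$, the algebra $\mathfrak s$ has rank $e$ everywhere, and every cycle of the family is a multiple of one compact leaf. The multiplicities are bounded. So the total space of the family is finite and bimeromorphic over the normal variety $Z^\nu$, hence isomorphic to it. We obtain a holomorphic map $\varphi:Z^\nu\to B$ whose fibres are the leaves. They satisfy assertion (1).

*Step 3. Smoothness.* For a fibre $F$, the group $\pi_1(F)$ injects in $\Lambda$. It contains $\Lambda_0$, because nearby general fibres lie in a neighbourhood which retracts onto $F$. The index is finite, because $F$ has a compact lift to $\Lambda_0\backslash Y^\nu$.

The polycyclic group $\Lambda/\Lambda_0$ has a poly-$\mathbb Z$ subgroup of finite index. Replace $\Lambda$ by its preimage, and $Z^\nu$ by the corresponding cover $Z'$. The meromorphic functions on $Z'$ are algebraic over those on $Z^\nu$, so the foliation is unchanged. We keep the notation $\varphi:Z'\to B$. As $\Lambda/\Lambda_0$ is now torsion-free, $\pi_1(F)=\Lambda_0$ for every fibre.

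The flows of $\mathfrak s$ identify $Z'$ locally with the product of a ball and a transversal $T$. A smooth retraction onto $F$ restricts to a covering map on each nearby fibre. This covering is an isomorphism on fundamental groups, so it is a diffeomorphism.

Hence a small transversal $T$ meets each fibre at most once. Since $B$ is normal, $T\to B$ is an open embedding. So $\varphi$ is smooth.

*Step 4. The Albanese map.* The surjection $\pi_1(Z')\to\Lambda/\Lambda_0$ is trivial on all fibres, so it factors through $\pi_1(B)$. Let $\widetilde B\to B$ be the associated covering. By $(\ast\ast)$,
$$\widetilde B\ \text{ contains no compact subvariety of positive dimension.}\tag{5.3}$$

The remaining argument is a standard one for solvable representations of Kähler groups; compare [C]. Let $\widehat B$ be a projective resolution of $B$. Among the covers given by finite index subgroups of $\Lambda/\Lambda_0$, choose one for which the Albanese image of $\widehat B$ has maximal dimension.

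Suppose that a general fibre $C$ of the Stein factorization of the Albanese map has positive dimension. The image $\Delta$ of $\pi_1(C)$ in $\Lambda/\Lambda_0$ is a normal subgroup, and it is nontrivial by (5.3). It is poly-$\mathbb Z$, so $\operatorname{Hom}(\Delta,\mathbb Q)$ is a nonzero subspace of $H^1(C,\mathbb Q)$. The monodromy acts on this subspace through conjugation by the solvable group $\Lambda/\Lambda_0$.

The identity component of the algebraic monodromy group of a smooth projective family is semisimple [De, 4.2.9]. So this action has finite image. Pass to the cover on which it is trivial.

By the global invariant cycle theorem [De, 4.1.1], the monodromy-invariant classes on $C$ extend to that cover of $\widehat B$. Its Albanese map therefore does not contract $C$, which contradicts maximality. This proves assertion (2). ∎

**Proof of Corollary 1.3.** If $Z$ has algebraic dimension zero, then $\Lambda_0=\Lambda$, and $(\ast\ast)$ applies to $Z^\nu$ itself. If $Z$ has smallest positive dimension and $\dim Z\ge2$, then $Z$ contains no divisors. So its algebraic dimension is zero. ∎

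**Proof of Corollary 1.4.** Take $Z=X$. Then $B$ is smooth. It is aspherical, because $Z'$ and the fibres are aspherical and the fibres are $\pi_1$-injective. So $\pi_1(B)=\Lambda/\Lambda_0$ is a poly-$\mathbb Z$ group of Hirsch length $2\dim B$.

By assertion (2), $b_1(B)\ge2\dim B$. This forces $\pi_1(B)\cong\mathbb Z^{2\dim B}$. The Albanese map is then a homotopy equivalence, hence a modification without exceptional divisors, hence an isomorphism. ∎

**Proof of Corollary 1.5.** The entire curve lifts to $Z'$ and gives a Zariski dense entire curve in $\widehat B$. By the classical Bloch–Ochiai theorem, the Albanese map of $\widehat B$ is surjective. Let $\widehat B\to A$ be its Stein factorization, which is birational by assertion (2).

A normal variety which is finite over an abelian variety, and has positive Kodaira dimension, contains no Zariski dense entire curve [NWY]. So $A$ has Kodaira dimension zero, and it is an abelian variety by [Kaw, Theorem 13].

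Since $\pi_1(\widehat B)=\pi_1(A)$, the fibres of $\widehat B\to A$ lift to compact subsets of the cover induced by $\widetilde B$. By (5.3) they are contracted in $B$. We obtain a birational morphism $A\to B$.

If this morphism contracted a curve, it would contract all nearby translates of that curve, which is impossible. So it is finite, and it is an isomorphism because $B$ is normal. Thus $Z'$ is a smooth bundle over a torus with aspherical fibres. ∎

**Remark 5.3.** Theorem 1.2 concerns normalizations: we do not claim that a homogeneous subvariety is free of self-intersections. We also leave open whether, in general, $B$ can be chosen finite over an abelian variety.
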